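\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage[margin=80pt]{geometry}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}\newcommand{\bV}{\mathbf{V}}
\newcommand{\mR}{\mathbb{R}}\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ot}{\otimes}\newcommand{\wt}{\widetilde}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\id}{\mathrm{id}}
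\DeclareMathOperator{\Ab}{Ab}\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Sh}{Sh}\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Monoidal abelian envelopes beyond the quotient property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an intrinsic criterion which decides whether a pseudo-tensor category has an abelian envelope, without any assumption on that envelope. For symmetric categories we show that the quotient property is automatic when all objects are Schur-finite, but fails in general, over every field. We also prove that extensions of scalars and Deligne products of artinian braided tensor categories are tensor categories.
\end{abstract}
\maketitle

\section*{Introduction}

An abelian envelope of a pseudo-tensor category $\bD$ over a field $k$ is a full embedding into a tensor category which is universal among faithful monoidal functors from $\bD$ to tensor categories. It has the quotient property if each of its objects is a quotient of an object of $\bD$. Coulembier, Etingof, Ostrik and Pauwels \cite[Theorem~A]{CEOP} characterised the categories which have an envelope with this property, and conjectured that there are no other envelopes.

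Flake, Gruber and Heidersdorf \cite{FGH} have since disproved the conjecture, using the free rigid monoidal category on one object. They also give a sufficient condition for an envelope in the setting of highest weight categories. Two problems remain: to find a criterion which covers all envelopes, and to decide the conjecture for symmetric, braided or pivotal categories (question (a) in \cite{FGH}, see also \cite[Question~1.3]{FLP}). We solve both.

The criterion uses an algebra $R$ in the presheaf category of $\bD$. It is obtained by freely adjoining a splitting for each morphism of $\bD$, and its values $R(X)$ have an explicit presentation by morphism spaces of $\bD$, see \ref{DefR}. Put
$$H(X)=\{r\in R(X)\mid r\ot1=1\ot r\mbox{ in }(R\ot R)(X)\},\qquad Z=H(\unit).$$
Then $Z$ is a commutative $k$-algebra acting on $H(X)$. We state the symmetric case here. Theorem~\ref{ThmCrit} treats all pseudo-tensor categories.

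\begin{thmA}\label{ThmA}
Let $\bD$ be a symmetric pseudo-tensor category over $k$.
\begin{enumerate}
\item $\bD$ has an abelian envelope if and only if there is exactly one algebra homomorphism $Z\to k$ and $\bD(X,\unit)\to k\ot_ZH(X)$ is bijective for all $X\in\bD$.
\item $\bD$ has an abelian envelope which is also universal for tensor categories over all extensions of $k$ if and only if $\unit\to R\rightrightarrows R\ot R$ is an equaliser.
\item $\bD$ has a faithful monoidal functor to a tensor category over some extension of $k$ if and only if $R\neq0$.
\end{enumerate}
\end{thmA}

The closest earlier results are Coulembier's classification of local abelian envelopes by homological kernels \cite{Co}, and the universal rigid abelian category which Barbieri-Viale and Kahn construct in the symmetric case as a Serre quotient \cite{BVK,Ka}. Our category $\bA$ below and its localisations are versions of these. The new point is the computation of their morphism spaces in terms of $\bD$.

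Next we turn to the conjecture. An object $X$ is Schur-finite if $kS_n\to\End(X^{\ot n})$ fails to be injective for some $n$. This holds whenever $\dim\End(X^{\ot n})$ grows at most exponentially, so in particular in categories of moderate growth.

\begin{thmA}\label{ThmB}
Let $k$ be any field.
\begin{enumerate}
\item Let $\bD$ be symmetric with all objects Schur-finite. Then $\bD$ has an abelian envelope if and only if $U\ot U\rightrightarrows U\to\unit$ is a coequaliser for each nonzero $U\to\unit$. The envelope then has the quotient property.
\item There is a symmetric pseudo-tensor category over $k$ which has an artinian abelian envelope without the quotient property.
\end{enumerate}
\end{thmA}

Part (1) removes the second of the two conditions in \cite[Theorem~A]{CEOP} for Schur-finite categories. In characteristic zero it is essentially contained in work of O'Sullivan \cite{OS}. Part (2) shows that Theorem~\ref{ThmA} detects more envelopes than \cite[Theorem~A]{CEOP}, even among symmetric categories.

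Our last result removes the hypotheses in \cite[Theorem~B(2),(3)]{CEOP} for artinian braided categories. It was known over perfect fields, for (super-)tannakian categories \cite{De3,CEOP}, and for finite tensor categories, see \cite[Proposition~4.4]{CSh}. It answers the braided case of \cite[Question~4.3]{CSh}. We do not settle the case without braiding.

\begin{thmA}\label{ThmC}
Over any field, all extensions of scalars and all Deligne products of artinian braided tensor categories are tensor categories.
\end{thmA}

Section~\ref{SecPrel} collects background. Theorem~\ref{ThmA} is proved in Section~\ref{SecCrit}, the two parts of Theorem~\ref{ThmB} in Sections~\ref{SecSchur} and~\ref{SecEx}, and Theorem~\ref{ThmC} in Section~\ref{SecExt}.

\section{Preliminaries}\label{SecPrel}

\subsection{Rigid categories}

\subsubsection{}
We use the terminology of \cite{CEOP}. All categories and functors are $k$-linear. A {\bf pseudo-tensor category} is an essentially small, additive, idempotent complete, rigid monoidal category with $\End(\unit)=k$. It is a {\bf tensor category} if it is abelian, and {\bf artinian} if moreover its objects have finite length. The evaluations are $X^\ast\ot X\to\unit$ and $X\ot{}^\ast X\to\unit$. A morphism $f$ is {\bf split} if $fgf=f$ for some $g$.

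An {\bf abelian envelope} of $\bD$ is a fully faithful monoidal functor to a tensor category $\bT$ with the following property. For every tensor category $\bT'$ over $k$, restriction is an equivalence from exact monoidal functors $\bT\to\bT'$ to faithful monoidal functors $\bD\to\bT'$.

\subsubsection{}\label{Facts}
A {\bf rigid abelian category} is an abelian rigid monoidal category, with no condition on $\End(\unit)$. We use the following standard facts.
\begin{enumerate}
\item In a rigid abelian category $\ot$ is exact, and each subobject of $\unit$ is the image $\unit_e$ of an idempotent $e$. Hence $\End(\unit)$ is a commutative von Neumann regular ring. The proof of \cite[Proposition~1.17]{DM} needs no braiding.
\item In an abelian monoidal category with exact tensor product, kernels and cokernels of morphisms between rigid objects are rigid.
\item If $\bT$ is a tensor category and $0\ne M\in\Ind\bT$, then $M\ot-$ is exact and faithful \cite[Lemma~1.2.5]{CEOP}.
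\end{enumerate}

For $f:X\to Y$ in a rigid category we put
$$\Phi_f=f\ot{}^\ast f:X\ot{}^\ast Y\to Y\ot{}^\ast X,\qquad \tau_f=\ev\circ(f\ot{}^\ast Y):X\ot{}^\ast Y\to\unit.$$
These are the internal forms of $g\mapsto fgf$ and $g\mapsto\mathrm{tr}(fg)$.

\begin{lemma}\label{LemTr}
In a rigid abelian category, $\tau_f$ vanishes on $\ker\Phi_f$.
\end{lemma}
\begin{proof}
Let $I=\im f$. Then $\Phi_f$ is an epimorphism onto $I\ot{}^\ast I$ followed by a monomorphism, and $\tau_f$ is the same epimorphism followed by $\ev$.
\end{proof}

\subsection{Free abelian categories}

Let $\Ab\bD$ be the free abelian category on $\bD$, see \cite{Fr,Ad}. For every abelian category $\bB$, restriction is an equivalence from exact functors $\Ab\bD\to\bB$ to all functors $\bD\to\bB$. Every object of $\Ab\bD$ has the form $h(a,b)=\im(\ker b\to\coker a)$ for composable morphisms $a,b$ of $\bD$.

\begin{lemma}\label{LemSplit}
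Let $\Gamma:\Ab\bD\to\bB$ be an exact functor which sends all morphisms of $\bD$ to split morphisms. Then each $\Gamma(A)$ is a summand of some $\Gamma(X)$ with $X\in\bD$, and $\Gamma$ sends short exact sequences to split ones.
\end{lemma}
\begin{proof}
Let $\bB_0\subset\bB$ consist of the summands of the objects $\Gamma(X)$. Let $\Gamma':\Ab\bD\to\PSh\bB_0$ be the exact extension of $\bD\to\bB_0$ to presheaves. Apply $\Gamma'$ to the exact sequence
$$0\to h(a,b)\to\coker a\to\coker(ba)\to\coker b\to0.$$
The last three terms become representable, hence projective. So the sequence splits and $\Gamma'h(a,b)$ is representable. Thus $\Gamma'$ takes values in $\bB_0$ and sends short exact sequences to split ones. Its composite with $\bB_0\subset\bB$ is then exact, hence isomorphic to $\Gamma$.
\end{proof}

\section{An intrinsic criterion}\label{SecCrit}

Let $\bD$ be any pseudo-tensor category. We regard it as a monoidal subcategory of the category $\PSh\bD$ of $k$-linear presheaves, with Day convolution.

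\subsection{The splitting algebra}

\subsubsection{}\label{DefR}
Consider the following pairs of morphisms $(a_s:C_s\to G_s,\ b_s:C_s\to\unit)$ in a skeleton of $\bD$:
\begin{enumerate}
\item[(i)] $(\Phi_f,\tau_f)$, for each morphism $f$;
\item[(ii)] $(X\ot u\ot{}^\ast X,\ \ev:X\ot{}^\ast X\to\unit)$, for each object $X$ and each nonzero $u:\unit\to U$.
\end{enumerate}
The {\bf splitting algebra} $R\in\PSh\bD$, with unit $\eta$, is the tensor algebra on $\bigoplus_sG_s$ modulo the relations $a_s=b_s$. Explicitly,
$$R(X)=\Big(\bigoplus_{n\ge0}\ \bigoplus_{s_1,\dots,s_n}\bD(X,G_{s_1}\ot\cdots\ot G_{s_n})\Big)\Big/\sim,$$
where for each morphism from $X$ to a word in which one letter $G_s$ is replaced by $C_s$, we identify its composites with $a_s$ and $b_s$. The space $(R\ot R)(X)$ has the same description with pairs of words. We define $H(X)$ and $Z$ as in the introduction.

\subsubsection{}\label{DefSpl}
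Call $M\in\PSh\bD$ {\bf splitting} if each $M\ot f$ is split and each $M\ot X\ot u$ is a split monomorphism, for $f,X,u$ as above. This class is closed under summands, under $N\ot-$ for $N\in\PSh\bD$, and under $-\ot X$ for $X\in\bD$.

A right $R$-module structure on $M$ is a family of morphisms $\gamma_s:M\ot G_s\to M$ with $\gamma_s(M\ot a_s)=M\ot b_s$. By adjunction, $\gamma_s$ is a splitting of $M\ot f$ in case (i), and a retraction of $M\ot X\ot u$ in case (ii). So $M$ is splitting if and only if it admits a right $R$-module structure. In particular $R$ is splitting, with splittings which are morphisms of left $R$-modules.

\subsection{Main statements}

\begin{theorem}\label{ThmUni}
There is a rigid abelian category $\bA$ with a monoidal functor $J:\bD\to\bA$ with the following properties.
\begin{enumerate}
\item Every object has the form $h(Ja,Jb)$. If $\bD$ is braided or symmetric, so are $\bA$ and $J$.
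\item $J$ sends nonzero morphisms $\unit\to U$ to monomorphisms, and nonzero morphisms $U\to\unit$ to epimorphisms.
\item For each tensor category $\bT$ over an extension of $k$, composition with $J$ is an equivalence from exact monoidal functors $\bA\to\bT$ to faithful monoidal functors $\bD\to\bT$.
\item $\bA(JX,\unit)\simeq H(X)$, with $J$ corresponding to composition with $\eta$. In particular $Z\simeq\End_{\bA}(\unit)$.
\end{enumerate}
\end{theorem}

Call a maximal ideal $\fm\subset Z$ {\bf central} if for each $X\in\bD$ and each idempotent $e\in\fm$ there is an idempotent $e'\in\fm$ with $JX\ot e=e'\ot JX\ot e$. This is automatic if $\bD$ is braided. In general it is a condition on $R$ alone: the faithful functor $R\odot-$ constructed below turns $e'\ot JX$ and $JX\ot e$ into right multiplication by $e'$ on the first factor of $R\ot X$, and by $e$ on the splitting presheaf $R\ot X$.

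\begin{theorem}\label{ThmCrit}
\begin{enumerate}
\item $\bD$ has an abelian envelope if and only if $Z$ has exactly one central maximal ideal $\fm$ with $Z/\fm=k$, and $\bD(X,\unit)\to H(X)/\fm H(X)$ is bijective for all $X$.
\item If $\unit\to R\rightrightarrows R\ot R$ is an equaliser, then $\bA$ is an abelian envelope of $\bD$, which is universal for tensor categories over all extensions of $k$.
\item If $\bD$ is braided, the existence of an envelope as in (2) implies the equaliser condition, and Theorem~\ref{ThmA}(3) holds for $\bD$.
\end{enumerate}
\end{theorem}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{ThmUni}]
For splitting $M$, let $M\odot-:\Ab\bD\to\PSh\bD$ be the exact extension of $M\ot-$. It is natural in $M$. By Lemma~\ref{LemSplit}, each $M\odot A$ is splitting, and the composite of $M\odot-$ with any additive functor is exact. The same holds for $R\odot-$ as a functor to left $R$-modules. Comparing exact functors which agree on $\bD$ gives
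\begin{equation}\label{EqOdot}
(N\ot M)\odot A\simeq N\ot(M\odot A),\qquad M\odot A\simeq M\ot_R(R\odot A),
\end{equation}
the latter for any right $R$-module structure on $M$. Let $\bN$ be the Serre subcategory of those $A$ with $R\odot A=0$, and put $\bA=\Ab\bD/\bN$. By \eqref{EqOdot} every $M\odot-$ descends to $\bA$. The functor $\Gamma=R\odot-$ is exact and faithful on $\bA$.

Extend the tensor product of $\bD$ exactly, first in the left variable and then in the right one. This gives a bifunctor $A\ast B$ on $\Ab\bD$ which is exact in $B$, and exact in $A$ when $B\in\bD$. We have
$$R\odot(A\ast B)\simeq(R\odot A)\odot B,$$
first for $B\in\bD$ by exactness in $A$, and then for all $B$ by exactness in $B$. The right side is exact in $A$, because $R\odot-$ splits short exact sequences. It vanishes if $A$ or $B$ is in $\bN$. So $\ast$ induces a biexact bifunctor on $\bA$. Natural transformations between functors which are exact in each variable extend uniquely from $\bD$. Hence the associativity and unit constraints, and any braiding, extend to $\bA$ and satisfy their axioms. By \ref{Facts}(2), $\bA$ is rigid. This proves (1). Part (2) follows because $R\ot u$ is a monomorphism, and by duality.

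For (3), let $F:\bD\to\bT$ be faithful and monoidal. Let $\hat F:\Ab\bD\to\bT$ be its exact extension, and $F_!:\PSh\bD\to\Ind\bT$ its cocontinuous monoidal extension. Take a nonzero injective $I\in\Ind\bT$. Since $I\ot V$ is injective for all $V\in\bT$, each $I\ot Ff$ is split and each $I\ot F(X\ot u)$ is a split monomorphism. As in \ref{DefSpl}, this makes $I$ a right $F_!R$-module, so $F_!R\ne0$. Now $F_!(R\odot A)\simeq F_!R\ot\hat FA$, as both sides are exact in $A$. By \ref{Facts}(3), $\hat F$ kills $\bN$ and so descends to $\bA$. Monoidal structures and monoidal transformations extend uniquely, as before. Conversely, an exact monoidal functor $\bA\to\bT$ kills no nonzero $\unit\to U$ of $\bD$, by (2). By rigidity it is faithful on $\bD$.

For (4), send $\phi:JX\to\unit$ to $r=\Gamma\phi\circ(\eta\ot X)\in R(X)$. This map is injective, because $\Gamma\phi:R\ot X\to R$ is $R$-linear and $\Gamma$ is faithful. Naturality of $M\odot\phi$ with respect to $R\ot\eta:R\to R\ot R$ gives
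$$(R\ot\eta)\circ\Gamma\phi=(R\ot\Gamma\phi)\circ(R\ot\eta\ot X).$$
Composing with $\eta\ot X$ yields $r\ot\eta=\eta\ot r$, so $r\in H(X)$.

For surjectivity, extend $\Gamma$ cocontinuously to $\Ind\bA$. The extension is exact. It is faithful because $\Gamma$ sends $\bA$ to compact $R$-modules. With $J_!:\PSh\bD\to\Ind\bA$ the cocontinuous extension of $J$, we have $\Gamma J_!\simeq R\ot-$. The functor $R\ot-$ sends $\unit\to R\rightrightarrows R\ot R$ to an equaliser, split by multiplication. Hence $J_!$ also sends it to an equaliser. So for $r\in H(X)$ we have $J_!r=J_!\eta\circ\phi$ for some $\phi:JX\to\unit$. Applying $\Gamma$ gives $R\ot r=(R\ot\eta)\circ\Gamma\phi$. Composing with the multiplication of $R$ shows that $\phi$ is sent to $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmCrit}]
For a maximal ideal $\fm$, let $\bA_\fm$ have the objects of $\bA$ and morphism spaces $\bA(A,B)/\fm\bA(A,B)$, where $Z$ acts by tensoring on the left. By \ref{Facts}(1), $\fm$ is generated by idempotents. So $\bA_\fm$ is the filtered colimit of the direct factors $\unit_e\ot\bA$ with $e\notin\fm$. It is therefore abelian, and $\bA\to\bA_\fm$ is exact and full. Suppose that $\fm$ is central. The defining identity passes from $JX$ to its subquotients, that is, to all objects. So the tensor product descends, and $\bA_\fm$ is rigid abelian with $\End(\unit)=Z/\fm$. If $Z/\fm=k$ or $\bD$ is braided, it is a tensor category over $Z/\fm$, and $\bD\to\bA_\fm$ is faithful by Theorem~\ref{ThmUni}(3).

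Let $F:\bA\to\bT$ be exact and monoidal, with $\bT$ a tensor category over $k$. Let $\fm$ be the kernel of the induced map $Z\to k$. For an idempotent $e\in\fm$, put $A=JX\ot\unit_e$ and let $\unit_{e'}$ be the image of $\ev:A\ot{}^\ast A\to\unit$. Since $FA=0$, we have $e'\in\fm$. The snake identity gives $e'\ot A=\id_A$. So $\fm$ is central, and $F$ factors uniquely through a tensor functor on $\bA_\fm$.

Thus faithful monoidal functors $\bD\to\bT$ correspond to pairs of a central $\fm$ with $Z/\fm=k$ and a tensor functor $\bA_\fm\to\bT$. If there is just one such $\fm$, then $\bD\to\bA_\fm$ is universal. Conversely, if there is a universal functor, then every $\bD\to\bA_\fm$ factors through it, so they all have the same $\fm$. By Theorem~\ref{ThmUni}(4) and rigidity, $\bD\to\bA_\fm$ is fully faithful precisely under the bijectivity condition. This proves (1). Part (2) is immediate from Theorem~\ref{ThmUni}(3),(4).

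Let $\bD$ be braided. If an envelope is universal over all extensions, the previous argument applies to every maximal ideal. So $Z$ is local with residue field $k$, whence $Z=k$, and the equaliser condition follows from (1). Finally, if $R\neq0$ then $\bA\neq0$, so $Z$ has a maximal ideal $\fm$ and $\bD\to\bA_\fm$ is faithful. Conversely, we saw that a faithful $F$ has $F_!R\ne0$.
\end{proof}

\section{Schur-finite categories}\label{SecSchur}

\subsection{Cramer's rule}

\begin{lemma}\label{LemCramer}
Let $f:X\to Y$ be a morphism in a rigid symmetric category with $\unit\ne0$, where $Y$ is Schur-finite. There exist a nonzero $u:\unit\to U$ and $g:Y\to U\ot X$ with $u\ot f=(U\ot f)\circ g\circ f$.
\end{lemma}
\begin{proof}
Take $n\ge1$ minimal such that $a\circ f^{\ot n}=0$ for some nonzero $a=\sum a_\sigma\sigma\in kS_n$. After multiplying $a$ by a permutation, we may assume $a_1\ne0$. Then $a'=\sum_{\sigma(n)=n}a_\sigma\sigma$ is a nonzero element of $kS_{n-1}$, so $v=a'\circ f^{\ot n-1}$ is nonzero.

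If $\sigma(n)\ne n$, the last input and the last output of $\sigma\circ f^{\ot n}$ belong to different copies of $f$. So $\sigma\circ f^{\ot n}$ has the form $(\id\ot f)\,g_\sigma\,(\id\ot f)$. Hence $v\ot f=(\id\ot f)\,g'\,(\id\ot f)$ for some $g':X^{\ot n-1}\ot Y\to Y^{\ot n-1}\ot X$. Let $u$ and $g$ correspond to $v$ and $g'$ under duality for $X^{\ot n-1}$.
\end{proof}

\begin{lemma}\label{LemFlat}
Let $f,u,g$ be morphisms between rigid objects satisfying this identity, in a symmetric monoidal Grothendieck category with cocontinuous tensor product. If $u\ot N$ is a monomorphism for every $N$, then $C=\coker f$ is flat.
\end{lemma}
\begin{proof}
For $N\subset N'$, the kernel of $C\ot N\to C\ot N'$ is the image of $L=(Y\ot N)\cap\im(f\ot N')$. The morphism $\phi=u\ot Y-(U\ot f)g$ satisfies $\phi f=0$. So $\phi\ot N'$ kills $L$, and hence so does $\phi\ot N$. It follows that $u\ot C\ot N$ kills the image of $L$ in $C\ot N$. That image is therefore zero.
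\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{ThmB}(1)]
The coequaliser condition is necessary by \cite[Corollary~2.3.3]{CEOP}. Assume that it holds. By \cite[Lemmas~3.1.4 and~3.4.1]{CEOP}, $\bD$ is then a full monoidal subcategory of a sheaf category $\Sh\bD$ of the type in Lemma~\ref{LemFlat}. Its compact objects are the cokernels of morphisms of $\bD$, and $u\ot N$ is a monomorphism for each nonzero $u:\unit\to U$ in $\bD$. By the two lemmas, all compact objects are flat. By \cite[Proposition~3.3.2]{CEOP} they therefore form a tensor category. Each of its objects is a quotient of an object of $\bD$, so it is the abelian envelope by \cite[Theorem~2.2.1]{CEOP}.
\end{proof}

The next statement is proved in \cite[Theorem~A(1)]{CSh} for well-fibered categories, which conjecturally include all those of moderate growth.

\begin{corollary}
Let $\bT$ be a symmetric tensor category whose objects are Schur-finite. Every module over a simple commutative algebra $B\in\Ind\bT$ is flat.
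\end{corollary}
\begin{proof}
A nonzero module morphism $u:B\to B\ot U$ with $U\in\bT$ has an epimorphism as its dual, because $B$ is simple. By adjunction, $u\ot_BN$ is a monomorphism for every module $N$. So the lemmas show that finitely presented modules are flat. Every module is a filtered colimit of these.
\end{proof}

\section{A symmetric envelope without the quotient property}\label{SecEx}

We place a copy of a tensor category $\bL$ at each point of the real line. A faithful functor on the resulting category could fail to be exact at some point. We add objects which exclude this, by means of Lemma~\ref{LemTr}, but which are too weak to split the exact sequences of $\bL$ at all points at once. The obstruction is a variant of Deligne's nilpotent endomorphism with nonzero trace \cite[5.8]{De2}. For a related category with two local envelopes, see \cite{CSn}.

\subsection{The Delannoy category}

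Let $\mathbb G=\mathrm{Aut}(\mR,<)$ and $\mR^{(n)}=\{x_1<\dots<x_n\}$. The Delannoy category $\bC$ of \cite{HS,HSS} exists over every field and has the following properties.
\begin{enumerate}
\item It is a semisimple artinian symmetric tensor category.
\item Each finite union $\Sigma$ of $\mathbb G$-sets $\mR^{(n)}$ gives an \'etale algebra $\cC(\Sigma)$. Disjoint unions go to direct products and cartesian products go to tensor products. Equivariant maps induce pull-backs and push-forwards.
\item Restriction to the stabiliser of $r$ points is a symmetric tensor functor $\bC\to\bC_r$, under which $S=\cC(\mR)$ becomes a product of algebras $\unit^r\times S'$.
\end{enumerate}
We view a $\cC(\Sigma)$-module as a family of objects indexed by $\Sigma$, and describe morphisms pointwise. Such descriptions abbreviate composites of symmetries, structure maps, pull-backs, push-forwards and projections to orbits. They therefore make sense after applying any symmetric monoidal functor.

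\subsection{The local category}

\subsubsection{}
Write $Y$ for the object underlying $S$, and let $\fn_0,\fn_1,\dots$ be copies of $Y^\ast$. An object of $\bL$ is a finitely supported $\mZ$-graded object $\Theta$ of $\bC$ with morphisms $\fn_j\ot\Theta_i\to\Theta_{i+1}$, which vanish for almost all $j$. We impose no relations. The $\fn_j$ act on tensor products by the Leibniz rule, and this makes $\bL$ an artinian symmetric tensor category.

Let $X_j$ be $Y$ in degree $0$ plus $\unit$ in degree $1$, with $\fn_j$ acting by evaluation and the other $\fn_i$ by zero. For the projection $X_j\to Y$, the morphisms of Lemma~\ref{LemTr} are
$$\Phi_j:X_j\ot Y^\ast\to Y\ot X_j^\ast,\qquad\tau_j:X_j\ot Y^\ast\to\unit.$$

\subsubsection{}
A {\bf cover} is a morphism $u:V\to\unit$ in $\bL$ such that $V_{<0}=0$ and $V_0\to\unit$ is an isomorphism. Since $\bC$ is semisimple, every nonzero morphism to $\unit$ restricts to a cover on some subobject. Let $\ell=\ell(u)\ge1$ be minimal such that $\fn_j$ kills $V$ for all $j\ge\ell$. Define
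$$W_u=(X_\ell\ot Y^\ast)\times_{Y\ot X_\ell^\ast}(V\ot Y\ot X_\ell^\ast),\qquad w_u=\tau_\ell\circ\mathrm{pr}_1:W_u\to\unit,$$
using the pull-back of $\Phi_\ell$ and $u\ot\id$. Then $w_u$ is an epimorphism, and we put $Q_u=\ker w_u$. As $W_u$ is an extension of $X_\ell\ot Y^\ast$ by $V_{>0}\ot Y\ot X_\ell^\ast$, it lives in degrees $\ge0$.

\begin{lemma}\label{LemForce}
Let $F$ be a symmetric monoidal functor from $\bL$ to a rigid abelian symmetric category. If every $Fw_u$ is an epimorphism, then $F$ is exact.
\end{lemma}
\begin{proof}
For a cover $u$, let $C=\coker Fu$, so that $C\ot Fu=0$. Since $\Phi_\ell\circ\mathrm{pr}_1$ factors through $u\ot\id$, the morphism $C\ot F\mathrm{pr}_1$ lands in $C\ot\ker F\Phi_\ell$. Lemma~\ref{LemTr} gives $C\ot Fw_u=0$, so $C=0$. By duality, $F$ sends each nonzero $v:\unit\to U$ to a monomorphism. For each short exact sequence $\xi$ in $\bL$ there is such a $v$ with $v\ot\xi$ nullhomotopic \cite[Lemma~2.4.5]{CEOP}. Tensoring $Fv$ with the homology of $F\xi$ gives a zero monomorphism, so this homology vanishes.
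\end{proof}

Let $\varepsilon:E\to\unit$ be the cover with $E=\unit\oplus\fn_0$, where $\fn_0$ acts by the identity $\fn_0\ot\unit\to\fn_0$ and the other $\fn_j$ act by zero. In the next lemma we restrict to $\bC_r$ and forget gradings.

\begin{lemma}\label{LemWeak}
Let $N\in\bC_r$ carry the zero action, let $z:N\to\unit$ be nonzero, and let $u_1,\dots,u_c$ be covers with $c\le r$. Then $z\ot w_{u_1}\ot\cdots\ot w_{u_c}$ does not lift along $\varepsilon$ to a morphism commuting with all $\fn_j$.
\end{lemma}
\begin{proof}
Suppose that $\theta$ is a lift. We use induction on $c$. If $c=0$, then $\fn_0$ kills the image of $\theta$. So $\fn_0\ot z=0$, which is absurd.

Let $c>0$. Let $\ell$ be the largest $\ell(u_i)$, attained for $i=1,\dots,b$, say. Write $u_i:V^i\to\unit$, and let $N'$ be the tensor product of $N$ and the $W_{u_i}$ with $i>b$. Then $\fn_\ell$ kills $N'$, $E$ and all $V^i$.

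Choose $y_i:\unit\to Y$ and $\varphi_i:\unit\to Y^\ast$ with $\varphi_i(y_l)=\delta_{il}$. Let $\kappa:\unit\to X_\ell^\ast$ be the inclusion of the part of degree $-1$. Write $\partial_i$ for the action of $\varphi_i$ as an element of $\fn_\ell$, so that $\partial_i\kappa=-\varphi_i$. For $i\le b$ define
$$\iota_i=(u_i\ot y_i\ot\varphi_i,\ \id\ot y_i\ot\varphi_i):V^i\to W_{u_i},\qquad\beta_i=(0,\ \id\ot y_i\ot\kappa):\ker u_i\to W_{u_i}.$$
Then $\iota_i$ commutes with $\fn_j$ for $j\ne\ell$, and
$$w_{u_i}\iota_i=u_i,\qquad\partial_l\iota_i=0\ \ (l\ne i),\qquad\iota_i|_{\ker u_i}=-\partial_i\beta_i.$$
So the restriction of $\iota=N'\ot\iota_1\ot\cdots\ot\iota_b$ to $\ker u_i$ in the $i$-th place equals $-\partial_i\circ(N'\ot\iota_1\ot\cdots\ot\beta_i\ot\cdots\ot\iota_b)$. This is killed by $\theta$, since $\partial_i$ is zero on $E$. Hence $\theta\iota$ factors through $N'\ot u_1\ot\cdots\ot u_b$. The induced morphism $N'\to E$ commutes with all $\fn_j$ and lifts $z\ot\bigotimes_{i>b}w_{u_i}$. This contradicts the induction hypothesis.
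\end{proof}

\subsection{The example}

\subsubsection{}
Let $\Lambda$ be the group of finitely supported functions $\mR\to\mZ$, which we call weights. Each $\mathbb G$-orbit in $\Lambda$ is isomorphic to some $\mR^{(n)}$. Let $\bV$ be the category of $\Lambda$-graded objects of $\bC$, that is, of $\cC(\Sigma)$-modules for finite unions $\Sigma\subset\Lambda$ of orbits. Weights add under tensor products. This is a semisimple artinian symmetric tensor category, containing $\bC$ in weight zero.

An object of $\bT$ is an object $M$ of $\bV$ with morphisms $S\ot\fn_j\ot M\to M$, almost all zero, such that the fibre $\fn_{j,x}$ of $S\ot\fn_j$ over $x\in\mR$ raises weights by $\delta_x$. With the Leibniz rule, $\bT$ is an artinian symmetric tensor category. It contains $\bV$ as the objects with zero action. Forgetting the action gives a tensor functor $\gr:\bT\to\bV$.

\subsubsection{}
For $\Theta\in\bL$, put $\wt\Theta=S\ot\Theta\in\bT$. Here $\Theta_i$ has weight $i\delta_x$ over $x$, and $\fn_{j,x}$ acts only on the fibre over $x$. This defines an exact symmetric monoidal functor from $\bL$ to $S$-modules in $\bT$, and $(\wt\Theta)^\ast\simeq\wt{\Theta^\ast}$. Write $[\Theta^1,\dots,\Theta^n]$ for the summand of $\wt{\Theta^1}\ot\cdots\ot\wt{\Theta^n}$ over $\mR^{(n)}$. For each cover $u$, form the pull-back $U_u=\unit\times_S\wt W_u\subset\wt W_u$. It sits in an exact sequence
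\begin{equation}\label{EqU}
0\to\wt Q_u\to U_u\xrightarrow{p_u}\unit\to0.
\end{equation}
Let $\bD\subset\bT$ be the full pseudo-tensor subcategory generated by $\bC$, all $\wt\Theta$ and all $U_u$. It contains $\bV$. A {\bf word} is a tensor product of these generators and their duals.

Theorem~\ref{ThmB}(2) is a consequence of the following result.

\begin{theorem}\label{ThmEx}
The category $\bA$ of Theorem~\ref{ThmUni} is an artinian abelian envelope of $\bD$. Its object $\ker(\unit\oplus J\wt E\to JS)$, defined by the unit of $S$ and $-\wt\varepsilon$, is not a quotient of an object of $\bD$.
\end{theorem}

\subsection{Existence of the envelope}

\begin{lemma}\label{LemJ}
The functor $\Theta\mapsto J\wt\Theta$ is exact. Moreover, $J$ sends \eqref{EqU} to an exact sequence, and $JU_u=\unit\times_{JS}J\wt W_u$.
\end{lemma}
\begin{proof}
The functor is symmetric monoidal with values in $JS$-modules in $\bA$. These form a rigid abelian category, since $JS$ is \'etale. The morphism $S\ot p_u$ factors through $\wt w_u$, and $Jp_u$ is an epimorphism by Theorem~\ref{ThmUni}(2). So Lemma~\ref{LemForce} gives exactness.

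Let $\xi$ denote \eqref{EqU}. The chain map $p_u\ot\xi$ is nullhomotopic in $\bD$, via $\id:U_u\to U_u$ and $p_u\ot\id-\id\ot p_u:U_u\ot U_u\to\wt Q_u$. As $Jp_u$ is an epimorphism, $J\xi$ is exact. The last claim follows from the five lemma.
\end{proof}

\begin{lemma}\label{LemB}
There is a commutative algebra $B\in\Ind\bA$, with $\unit\to B$ a monomorphism, and a natural isomorphism of $B\ot JS$-modules $\sigma:B\ot J\wt\Theta\simeq B\ot J(\gr\wt\Theta)$ which is monoidal in $\Theta$. It is the identity when $\Theta$ has zero action.
\end{lemma}
\begin{proof}
The category $\bL$ consists of the graded comodules in $\bC$ over the shuffle Hopf algebra $\cO$ on $\bigoplus_j\fn_j^\ast$. With the regular coaction, $\cO$ is a commutative algebra in $\Ind\bL$. The tensor identity gives a monoidal isomorphism of $\cO$-modules from $\cO\ot\Theta$ to the same object with the action on $\Theta$ set to zero. By Lemma~\ref{LemJ}, $\cO$ is sent to a commutative $JS$-algebra $\cO'\in\Ind\bA$ whose unit $JS\to\cO'$ is a monomorphism. It suffices to find $B$ with a morphism of $JS$-algebras $\cO'\to B\ot JS$.

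Let $P=\bigoplus_{n\ge0}P^n$, where $P^n$ is the summand of $\cO'^{\ot n}$ over $\mR^{(n)}$. Its fibre over a finite set $A\subset\mR$ is $\bigotimes_{x\in A}\cO'_x$. Taking unions of finite sets, and multiplying in $\cO'$ over common points, makes $P$ a commutative algebra. Let $B$ be its quotient by the relations $1_x=1$. Formally, we identify the unit $JS\to P^1$ with the push-forward $JS\to\unit=P^0$. Then $\cO'\to B$ is multiplicative and unital on each fibre, so it induces the required morphism $\cO'\to B\ot JS$.

Take an injective $I\in\Ind\bA$ containing $\unit$. The monomorphism $I\ot JS\to I\ot\cO'$ has a retraction $\rho$, which we can choose $JS$-linear by separability. Define $I\ot P\to I$ by applying $\rho$ at the points of $A$ in increasing order, and then pushing forward to a point. Multiplication by $1_x$ either does nothing or inserts a factor on which $\rho$ is the identity. So we obtain a retraction of $I\to I\ot B$. As $I\ot-$ is exact and faithful, $\unit\to B$ is a monomorphism.
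\end{proof}

We take $\sigma$ to be the identity on $\bC$. By Lemma~\ref{LemJ}, it restricts from $\wt W_u$ to $U_u$. Using duals and tensor products of $B$-modules, we obtain $\sigma_M:B\ot JM\simeq B\ot J(\gr M)$ for every word $M$.

\begin{prop}\label{PropNat}
These isomorphisms are natural for all morphisms between words.
\end{prop}
\begin{proof}
Call $\psi$ {\bf compatible} if $\sigma$ intertwines $B\ot J\psi$ and $B\ot J(\gr\psi)$. We also use this term for summands of words cut out by compatible idempotents. Compatible morphisms are closed under sums, composites, tensor products and duals. They include:
\begin{itemize}
\item symmetries, evaluations and coevaluations;
\item morphisms between words with zero action, and morphisms coming from $\bL$;
\item the inclusions $U_u\subset\wt W_u$;
\item the projections $\wt\Theta\ot\wt{\Theta'}\to\wt{\Theta\ot\Theta'}$ onto the diagonal, and their canonical sections.
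\end{itemize}
If $i$ and $i\psi$ are compatible and $i$ is a monomorphism in $\bT$, then $\psi$ is compatible. The same conclusion holds if $q$ and $\psi q$ are compatible and $Jq$ is an epimorphism.

By duality it suffices to treat $\psi:M\to\unit$. By Lemma~\ref{LemJ} we may replace each factor $U_u^\ast$ by $\wt{W_u^\ast}$. We then decompose according to the relative position of the points of $\mR$. This reduces us to
$$M=M'\ot U_{u_1}\ot\cdots\ot U_{u_c},\qquad M'=C\ot[\Theta^1,\dots,\Theta^n],\quad C\in\bC.$$
We use induction on $c$.

Let $c=0$. Over $x_1<\dots<x_n$, the fibre $\fn_{j,x_i}$ acts only on $\Theta^i$. So $\psi$ factors through $C\ot[\bar\Theta^1,\dots,\bar\Theta^n]$, where $\bar\Theta^i$ is the largest quotient of $\Theta^i$ with zero action. Both factors are compatible.

Let $c>0$. We drop the index $u_1$ from $U,W,Q,w,p$, and put $U'=U_{u_2}\ot\cdots\ot U_{u_c}$ and $M''=C\ot[\Theta^1\ot W,\dots,\Theta^n\ot W]$. Define $\varrho:M''\ot U\to M'\ot U$ by replacing the components of $U$ at the points $x_i$. Precisely, over $x_1<\dots<x_n$ it sends $m\ot z_1\ot\cdots\ot z_n\ot s$ to $m\ot s'$, where
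$$s'_{x_i}=p(s)\,z_i\prod_{l\ne i}w(z_l),\qquad s'_y=s_y\prod_lw(z_l)\quad\mbox{for }y\notin\{x_1,\dots,x_n\}.$$
Since $w(s'_y)$ is the same for all $y\in\mR$, we do have $s'\in U$. The composite of $\varrho$ with $M'\ot U\subset M'\ot\wt W$ is built from the morphisms listed above. So $\varrho$ is a compatible morphism of $\bT$.

We claim that $\psi\circ(\varrho\ot U')$ kills $M''\ot\wt{Q_{>0}}\ot U'$. The fibres of $\wt{Q_{>0}}$ over the $x_i$ are killed by $\varrho$. For the fibre over any other point $y$, the total weight at $y$ is positive, because $M''$ has weight zero at $y$ and the weights of $U'$ are nonnegative. Since $\psi$ preserves weights, the claim follows.

Now $\bar U=U/\wt{Q_{>0}}$ lies in $\bC$. The projection $U\to\bar U$ is compatible, as $\bar U$ embeds in $\wt{W/W_{>0}}$. By induction, $\psi\circ(\varrho\ot U')$ is therefore compatible. So is the restriction of $\psi$ to $M'\ot\wt Q\ot U'$. Finally, $J\varrho$ and $J(M'\ot\wt Q)\to J(M'\ot U)$ are jointly epimorphic. Indeed, by Lemma~\ref{LemJ} the cokernel of the latter is $JM'$, and the induced morphism to $JM'$ is a summand of a tensor product of identities and the epimorphisms $J\wt w$ and $Jp$. Hence $\psi$ is compatible.
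\end{proof}

\begin{proof}[Proof of the first claim in Theorem~\ref{ThmEx}]
The inclusion $\bD\subset\bT$ extends to an exact monoidal functor $\bA\to\bT$. By Proposition~\ref{PropNat}, $B\ot J\simeq B\ot J\gr$ on all of $\bD$. Suppose that $h(a,b)=0$ in $\bT$. Then $h(\gr a,\gr b)=0$. Since $J$ is exact on the semisimple category $\bV$, we get $B\ot h(Ja,Jb)=0$, and so $h(Ja,Jb)=0$. Thus $\bA\to\bT$ is faithful, and $\bA$ has objects of finite length. As $\bD$ is full in $\bT$, the functor $J$ is fully faithful. By Theorem~\ref{ThmUni}(3), it is an abelian envelope.
\end{proof}

\subsection{Failure of the quotient property}

\begin{proof}[Proof of the second claim in Theorem~\ref{ThmEx}]
The image of the given object in $\bT$ is $\unit\times_S\wt E$, which maps onto $\unit$. Suppose that it is a quotient of an object of $\bD$. Then there are a word $M$, a nonzero $z:M\to\unit$ and a morphism $\theta:M\to\wt E$ such that $\wt\varepsilon\theta$ is the composite of $z$ with $\unit\to S$.

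We replace factors $U_u$ of $M$ by $\wt Q_u$ for as long as the restriction of $z$ stays nonzero. Afterwards $z$ vanishes on $\wt Q_u$ in each remaining factor $U_u$. So
$$M=M'\ot U_{u_1}\ot\cdots\ot U_{u_c},\qquad z=z'\ot p_{u_1}\ot\cdots\ot p_{u_c},$$
where $z'\neq0$ and each factor of $M'$ is an object of $\bC$, some $\wt\Theta$, or some $U_u^\ast$. A splitting of $w_u$ in $\bC$ identifies the object underlying $U_u$ with $\unit\oplus(S\ot Q_u)$.

Take $r$ larger than the number of factors of $M$. Forget weights, restrict to $\bC_r$, and decompose each occurrence of $S$ in $M'$ as $\unit^r\oplus S'$. The morphism $z'$ is nonzero on one of the resulting summands $N$. Each factor of $N$ lies over at most one of the $r$ points, so one of these points, $x$ say, does not occur in $N$.

We keep only the actions of the $\fn_{j,x}$. They kill the fibres of $\wt\Theta$ away from $x$. They map $U_u$ into the fibre of $\wt Q_u$ over $x$. So they kill the summand $\unit$ of $U_u^\ast$ and its fibres away from $x$. Hence they kill $N$. Moreover, the sum of $\unit$ and the fibre of $\wt Q_u$ over $x$ is a submodule of $U_u$ isomorphic to $W_u$, on which $p_u$ restricts to $w_u$.

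Restrict $\theta$ to $N\ot W_{u_1}\ot\cdots\ot W_{u_c}$ and project onto the fibre $E$ of $\wt E$ over $x$. This gives a lift of $z'|_N\ot w_{u_1}\ot\cdots\ot w_{u_c}$ along $\varepsilon$, contradicting Lemma~\ref{LemWeak}.
\end{proof}

\section{Extension of scalars}\label{SecExt}

\subsection{Finite extensions}

For a finite extension $K/k$, let $\bT_K$ be the category of $K$-modules in a tensor category $\bT$, with tensor product $\ot_K$.

\begin{theorem}\label{ThmExt}
If $\bT$ is braided and $K/k$ is finite, then $\bT_K$ is a tensor category over $K$.
\end{theorem}

Theorem~\ref{ThmC} follows. Indeed, for artinian categories the finite case implies the case of all extensions \cite[Proposition~5.2.3]{CEOP}, see also \cite[Proposition~4.2]{CSh}. If all extensions of scalars of two artinian tensor categories are tensor categories, then so is their Deligne product \cite[Theorem~6.2.1]{CEOP}.

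\subsection{Proof}

The first half of the argument adapts the use of traces for semisimple categories in \cite[Theorem~5.4.1]{CEOP}. The second half is a local form of Higman's criterion.

\begin{lemma}\label{LemNil}
Let $\nu$ be a nilpotent endomorphism of $W\in\bT$. Then $\ev\circ(1\ot\nu):W^\ast\ot W\to\unit$ vanishes on $L=\ker(\nu^\ast\ot1-1\ot\nu)$.
\end{lemma}
\begin{proof}
Put $W_i=\ker\nu^i$. On $L$ we have $1\ot\nu^i=(\nu^\ast)^i\ot1$, so $L$ maps to zero in $W_i^\ast\ot(W/W_i)$ for every $i$. Hence $L\subset\sum_iW_{i-1}^\perp\ot W_i$. Now $1\ot\nu$ maps this into $\sum_iW_{i-1}^\perp\ot W_{i-1}$, which is killed by $\ev$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmExt}]
The separable case is \cite[Example~5.1.3]{CEOP}, and $\bT_K$ is again braided. So we may assume that $k$ has characteristic $p$ and $K=k(t)$ with $t^p=\lambda\in k\setminus k^p$. By \cite[Proposition~5.1.2]{CEOP} and the braiding, it suffices to show that $V\ot_K-$ is exact on $K$-modules in $\Ind\bT$, for each $V\in\bT_K$.

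Let $N=\ker(t^\ast\ot1-1\ot t)\subset V^\ast\ot V$, and put $\alpha=\ev|_N$ and $\beta=\alpha\circ(1\ot t)$. We apply Lemma~\ref{LemNil} to $W=V\ot V$ and $\nu=t\ot1-1\ot t$, which satisfies $\nu^p=0$. The braiding gives a morphism
$$N\ot N\subset V^\ast\ot V\ot N\simeq V^\ast\ot N\ot V\subset W^\ast\ot W.$$
By naturality it lands in $L$, and its composite with $\ev\circ(1\ot\nu)$ is $\alpha\ot\beta-\beta\ot\alpha$. Hence $\alpha\ot\beta=\beta\ot\alpha$. If $\alpha\neq0$, then $\beta$ vanishes on $\ker\alpha$, so $\beta=c\alpha$ with $c\in k$. This gives $\lambda\alpha=c^p\alpha$, which is impossible. So $\alpha=0$.

Apply this to ${}^\ast V$ and dualise. We find that the coevaluation $\unit\to V\ot V^\ast$ lands in the image of $t\ot1-1\ot t^\ast$. So there are an epimorphism $u:U\to\unit$ and a morphism $d:U\ot V\to V$ with $[t,d]=u\ot V$. Put $U'=U^{\ot p-1}$, and let $g:U'\ot V\to V$ be the $(p-1)$-fold iterate of $d$. The Leibniz rule gives
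$$\sum_{i=0}^{p-1}t^i\,g\,t^{p-1-i}=\mathrm{ad}(t)^{p-1}(g)=-u^{\ot p-1}\ot V.$$
The morphism $\sum_it^i\ot g\,t^{p-1-i}:U'\ot V\to K\ot V$ is $K$-linear for the action on the first factor of the target. So $u^{\ot p-1}\ot V$ factors $K$-linearly through the free module $K\ot V$, which is flat.

Let $M\subset M'$ be $K$-modules, and let $C$ be the kernel of $V\ot_KM\to V\ot_KM'$. The epimorphism $U'\ot C\to C$ factors through the corresponding kernel for $K\ot V$, which is zero. Hence $C=0$.
\end{proof}

\begin{thebibliography}{CEOP}
\bibitem[Ad]{Ad} M.~Adelman: Abelian categories over additive ones. J. Pure Appl. Algebra 3 (1973), 103--117.
\bibitem[BVK]{BVK} L.~Barbieri-Viale, B.~Kahn: A universal rigid abelian tensor category. arXiv:2111.11217.
\bibitem[Co]{Co} K.~Coulembier: Homological kernels of monoidal functors. arXiv:2107.02374.
\bibitem[CEOP]{CEOP} K.~Coulembier, P.~Etingof, V.~Ostrik, B.~Pauwels: Monoidal abelian envelopes with a quotient property. J. Reine Angew. Math. 794 (2023), 179--214. arXiv:2103.00094.
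\bibitem[CSh]{CSh} K.~Coulembier, A.~Sherman: Absolutely flat algebras in tensor categories. arXiv:2608.13137.
\bibitem[CSn]{CSn} K.~Coulembier, A.~Snowden: The second Delannoy category. arXiv:2601.15574.
\bibitem[De1]{De2} P.~Deligne: La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel. Algebraic groups and homogeneous spaces, 209--273, Tata Inst. Fund. Res., 2007.
\bibitem[De2]{De3} P.~Deligne: Semi-simplicit\'e de produits tensoriels en caract\'eristique $p$. Invent. Math. 197 (2014), 587--611.
\bibitem[DM]{DM} P.~Deligne, J.S.~Milne: Tannakian categories. Lecture Notes in Math. 900, 101--228, Springer, 1982.
\bibitem[FGH]{FGH} J.~Flake, J.~Gruber, T.~Heidersdorf: An abelian envelope without the quotient property. arXiv:2609.17467.
\bibitem[FLP]{FLP} J.~Flake, R.~Laugwitz, S.~Posur: Restriction functors and abelian envelopes for cobordism categories. arXiv:2612.30294.
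\bibitem[Fr]{Fr} P.~Freyd: Representations in abelian categories. Proc. Conf. Categorical Algebra (La Jolla, 1965), 95--120, Springer, 1966.
\bibitem[HS]{HS} N.~Harman, A.~Snowden: Oligomorphic groups and tensor categories. arXiv:2204.04526.
\bibitem[HSS]{HSS} N.~Harman, A.~Snowden, N.~Snyder: The Delannoy category. arXiv:2211.15392.
\bibitem[Ka]{Ka} B.~Kahn: Universal rigid abelian tensor categories and Schur finiteness. arXiv:2203.03572.
\bibitem[OS]{OS} P.~O'Sullivan: Super Tannakian hulls. arXiv:2012.15703.
\end{thebibliography}
\end{document}
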